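\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{textcomp}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rbar}{\overline{\R}}
\newcommand{\Hbar}{\overline{\HH}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\interro}{\textnormal{\textinterrobang}}

\begin{document}

\title{Reduced Random Walks, Reduced\textinterrobang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant and Lee showed that Lam's reduced random walk in a hyperbolic triangle group converges to a boundary point whose law is the unique stationary measure. For $PGL_2(\Z)$, they expressed this law in terms of their \emph{interrobang function}. We give short proofs of these results. Convergence and uniqueness both follow from the fact that the walk is trapped behind every wall it has crossed. For $PGL_2(\Z)$, we solve the stationarity equation directly, and the continuity and monotonicity of the interrobang function come out as consequences. The same identities prove the conjecture of Defant and Lee that this function has derivative $0$ almost everywhere.
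\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Reduced random walks on triangle groups}
Tile the upper half-plane $\HH$ by repeatedly reflecting a hyperbolic triangle in its sides. A walker starts in the original tile and, at each step, picks one of the three sides of the current tile uniformly at random. The walker crosses that side if the line containing it has never been crossed, and waits otherwise. This process is the \dfn{reduced random walk} on the group $W$ generated by the reflections. We want to know whether it approaches a point $\zeta$ of the boundary $\Rbar=\R\cup\{\infty\}$, and how $\zeta$ is distributed.

\subsection{Previous research}
Lam \cite{Lam} introduced reduced random walks and found their limiting directions in affine Weyl groups. In 2025, Defant and Lee \cite{DL} treated hyperbolic triangle groups. They proved that $\zeta$ exists and that its law $\mu$ is the only solution of a stationarity equation. Their main theorem \cite[Theorem~8.1]{DL} gives the distribution function of $\zeta$ for $W=PGL_2(\Z)$ in terms of a recursively defined function $\interro$. It parallels a theorem of Letac and Piccioni \cite{LP}, who derived Minkowski's question-mark function from the invariance properties of an ordinary random walk on $PSL_2(\Z)$.

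The proof in \cite{DL}, which is the only one we know of, has four stages. Convergence comes from a case analysis of the geodesic joining two hypothetical limit points. Uniqueness comes from contraction estimates and a coupling, credited there to Aggarwal. Next, a series of inductions shows that $\interro$ is increasing and uniformly continuous on the rationals, so that the proposed formula defines a probability measure. Finally, this measure is checked to be stationary by casework, of which one case is printed.

\subsection{Results}
We reprove the main theorem of \cite{DL} in full (Theorem~\ref{thm:main}), together with convergence and uniqueness for all the groups considered there (Theorems~\ref{thm:convergence} and~\ref{thm:unique}). There are two simplifications.

First, the position at time $m$ is the image of the base point under a composition of $m$ folding maps. This composition sends the \emph{whole} closed half-plane behind every wall crossed so far, and distant walls cut off small regions. This gives convergence and uniqueness together, with no cases and no Lipschitz estimates.

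Second, we start from $\mu$ rather than from $\interro$. For $PGL_2(\Z)$, stationarity yields a few linear identities between the masses of Borel sets (Lemma~\ref{lem:relations}). Applied to points, they show that $\mu$ has no atoms. Applied to intervals, they give both the recursion defining $\interro$ and the formula for the distribution function. In particular,
\[\interro(x)=\Pr[0<\zeta<x].\]
Thus $\interro$ needs no separate analytic study, there is no candidate measure to verify, and the main theorem no longer depends on uniqueness. As a by-product, we prove that $\interro$ is singular (Theorem~\ref{thm:singular}), which was \cite[Conjecture~7.14]{DL}.

Several ingredients are borrowed. The folding maps, the derivation of the stationarity equation, and the idea of treating quadratic irrationals by a finite linear system are from \cite{DL}. Deducing uniqueness from the convergence of compositions is Letac's principle \cite{Letac}, and considering the heaviest atom is a standard device for stationary measures (see \cite{BL}). Walls were used to locate the limits of infinite reduced words by Lam and Thomas \cite{LT} and, in the language of roots, by Chen and Labb\'e \cite{CL}.

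\subsection{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:convergence} proves convergence and uniqueness. Section~\ref{sec:pgl2} derives the identities for $PGL_2(\Z)$. We apply them to $\interro$ in Section~\ref{sec:interro} and obtain the main theorem in Section~\ref{sec:main}. Section~\ref{sec:singular}, on singularity, is not needed for anything else.

\section{Triangle groups and the Demazure product}\label{sec:prelim}

Let $\Hbar=\HH\cup\Rbar$, a closed disk. Fix hyperbolic lines $L_1,L_2,L_3$ and a point $z_0\in\HH$. As in \cite{DL}, we assume that any two of the lines either are disjoint with $z_0$ between them, or meet with $z_0$ inside an angle $\pi/k$ for some integer $k\geq2$. Let $\Delta$ be the component of $\HH\setminus(L_1\cup L_2\cup L_3)$ containing $z_0$; it may have infinite area. Let $s_i$ be the reflection in $L_i$, acting on $\Hbar$, and let $W=\langle s_1,s_2,s_3\rangle$, with word length $\ell$. For $w\in W$, we call the lines $w(L_i)$ \dfn{walls} and the region $w(\Delta)$ an \dfn{alcove}. Let $N(w)$ be the set of walls separating $\Delta$ from $w(\Delta)$.

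We use the following textbook facts about reflection groups; see \cite[Chapter~5]{VS}, \cite[Chapters~4 and~6]{Davis}, and \cite[Proposition~2.3.1]{BB}.
\begin{enumerate}[(F1)]
\item Each compact subset of $\HH$ meets only finitely many walls, and the alcoves are the components of the complement of the walls.
\item We have $|N(w)|=\ell(w)$. The sets $N(w)$ and $N(ws_i)$ differ by exactly one wall, and $\ell(s_iw)<\ell(w)$ if and only if $L_i\in N(w)$.
\item The group $W$ is an infinite Coxeter group on $s_1,s_2,s_3$. Hence for every $w$ there is an $i$ with $\ell(ws_i)>\ell(w)$.
\end{enumerate}

The \dfn{Demazure product} $\star$ is the associative product on $W$ for which $s_i\star w$ is the longer of $w$ and $s_iw$, and $w\star s_i$ is the longer of $w$ and $ws_i$ (see \cite{KM}). By (F2), $N(u)\subseteq N(u\star s_i)$. Iterating along a reduced word for $w$ gives
\begin{equation}\label{eq:monotone}
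N(u)\subseteq N(u\star w)\qquad(u,w\in W).
\end{equation}
Let $i_1,i_2,\ldots$ be independent and uniform in $\{1,2,3\}$. The reduced random walk and its position in $\HH$ are
\[u_m=s_{i_1}\star\cdots\star s_{i_m}\qquad\text{and}\qquad z_m=u_m(z_0).\]

The \dfn{cap} of a wall is the closure in $\Hbar$ of the side not containing $z_0$. The \dfn{one-way reflection} $\tau_i\colon\Hbar\to\Hbar$ is the identity on the cap of $L_i$ and equals $s_i$ elsewhere. This folding map is continuous and sends $\Rbar$ into $\Rbar$. By (F2), $\tau_i(w(z))=(s_i\star w)(z)$ for $z\in\Delta$. The composition $T_m=\tau_{i_1}\circ\cdots\circ\tau_{i_m}$ therefore satisfies
\begin{equation}\label{eq:fold}
T_m(w(z))=(u_m\star w)(z)\qquad(w\in W,\ z\in\Delta).
\end{equation}
In particular, $z_m=T_m(z_0)$.

\section{Convergence and uniqueness}\label{sec:convergence}

\begin{theorem}[{cf.\ \cite[Theorem~4.2]{DL}}]\label{thm:convergence}
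With probability $1$, the walk $(u_m)_{m\geq0}$ moves infinitely often. Whenever it does, the maps $T_m$ converge uniformly on $\Hbar$ to a constant $\zeta\in\Rbar$. In particular, $z_m\to\zeta$.
\end{theorem}

\begin{proof}
By (F3), each step is a move with conditional probability at least $1/3$, which gives the first claim. Suppose now that there are infinitely many moves, so that $|N(u_m)|=\ell(u_m)\to\infty$.

Let $L\in N(u_m)$. By \eqref{eq:monotone} and \eqref{eq:fold}, $T_m$ sends every alcove into the cap of $L$. The union of the alcoves is dense, so all of $T_m(\Hbar)$ lies in this cap.

Identify $\Hbar$ with the closed Poincar\'e disk, with $z_0$ at the origin, and measure distances in the Euclidean metric. A wall at distance $\rho$ from the origin is an arc of a circle orthogonal to the unit circle. That circle has diameter $1/\rho-\rho$ and encloses the cap. So by (F1), for each $\epsilon>0$, only finitely many caps have diameter greater than $\epsilon$. Since $|N(u_m)|\to\infty$, the diameter of $T_m(\Hbar)$ tends to $0$. Take $\zeta$ to be a common point of the nested nonempty compact sets $T_m(\Rbar)\subseteq\Rbar$.
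\end{proof}

\begin{theorem}[{\cite[Theorems~4.4 and~5.1]{DL}}]\label{thm:unique}
The law $\mu$ of $\zeta$ is the only probability measure on $\Rbar$ such that, for all Borel sets $A$,
\begin{equation}\label{eq:stationary}
3\mu(A)=\mu(\tau_1^{-1}(A))+\mu(\tau_2^{-1}(A))+\mu(\tau_3^{-1}(A)).
\end{equation}
\end{theorem}

\begin{proof}
The limit $\zeta'$ obtained from the shifted sequence $i_2,i_3,\ldots$ has law $\mu$ and is independent of $i_1$. By continuity, $\zeta=\tau_{i_1}(\zeta')$ almost surely, which gives \eqref{eq:stationary}. Conversely, let $\nu$ be any solution, and let $X$ have law $\nu$ and be independent of the indices. Then every $T_m(X)$ has law $\nu$, and $T_m(X)\to\zeta$ almost surely. Hence $\nu=\mu$.
\end{proof}

\section{The stationary measure for \texorpdfstring{$PGL_2(\Z)$}{PGL2(Z)}}\label{sec:pgl2}

From now on, $L_1,L_2,L_3$ are the lines $\operatorname{Re}(z)=-1/2$, $|z|=1$, and $\operatorname{Re}(z)=0$, and the base point satisfies $-1/2<\operatorname{Re}(z_0)<0$ and $|z_0|>1$. Then $W\simeq PGL_2(\Z)$, with
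\begin{equation}\label{eq:generators}
s_1(z)=-1-\overline z,\qquad s_2(z)=1/\overline z,\qquad s_3(z)=-\overline z.
\end{equation}
The caps of $L_1,L_2,L_3$ meet the circle $\Rbar$ in the arcs
\[B_1=\{\infty\}\cup(-\infty,-\tfrac12],\qquad B_2=[-1,1],\qquad B_3=[0,\infty)\cup\{\infty\}.\]
We write $\mu(a,b)$ for the mass of the open interval $(a,b)$, and we apply arithmetic operations to sets pointwise.

Let $A\subseteq\Rbar$ be a Borel set. If $A$ misses $B_i$, then $\tau_i^{-1}(A)$ is empty. If $A$ lies in the interior $B_i^\circ$, then $\tau_i^{-1}(A)$ is the disjoint union of $A$ and $s_i(A)$. Solving \eqref{eq:stationary} for $\mu(A)$ therefore gives
\begin{equation}\label{eq:local}
\mu(A)=\begin{cases}
\frac12\mu(-1-A) & \text{if }A\subseteq(-\infty,-1),\\[2pt]
\mu(-1-A)+\mu(1/A) & \text{if }A\subseteq(-1,-\frac12),\\[2pt]
\frac12\mu(1/A) & \text{if }A\subseteq(-\frac12,0),\\[2pt]
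\mu(1/A)+\mu(-A) & \text{if }A\subseteq(0,1),\\[2pt]
\frac12\mu(-A) & \text{if }A\subseteq(1,\infty).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:relations}
Let $A$ be a Borel set.
\begin{enumerate}[(a)]
\item If $A\subseteq(0,\infty)$, then $\mu(-1-A)=\frac12\mu(A)$ and $\mu(1+A)=\frac14\mu(A)$.
\item If $A\subseteq(0,\frac12)$, then $\mu(A)=\mu(-1/A)=2\mu(-A)=2\mu(1/A)$.
\item If $A\subseteq(\frac12,1)$, then
\begin{align*}
\mu(-A)&=\tfrac12\mu(1/A-1)+\tfrac12\mu(1-A),\\
\mu(A)&=\tfrac34\mu(1/A-1)+\tfrac12\mu(1-A).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply row 1 of \eqref{eq:local} to $-1-A$ and row 5 to $1+A$.

For (b), rows 3 and 5 show that $\mu(-A)$ and $\mu(1/A)$ both equal $\frac12\mu(-1/A)$. By row 4, their sum is $\mu(A)$.

For (c), row 2 gives $\mu(-A)=\mu(-1/A)+\mu(A-1)$. The first term is $\frac12\mu(1/A-1)$ by (a), and the second is $\frac12\mu(1-A)$ by (b). By row 4, we obtain $\mu(A)$ by adding $\mu(1/A)$, which is $\frac14\mu(1/A-1)$ by (a).
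\end{proof}

\begin{lemma}\label{lem:atoms}
The measure $\mu$ has no atoms, and
\[\mu(-\infty,-1)=\mu(-1,0)=\tfrac14,\qquad\mu(0,1)=\tfrac38,\qquad\mu(1,\infty)=\tfrac18.\]
\end{lemma}

\begin{proof}
Let $h(x)=\mu(\{x\})$. We first deal with the endpoints of the intervals above. An endpoint of $B_i$ is its own only preimage under $\tau_i$, and no point lies in all three arcs. So \eqref{eq:stationary} gives $h(x)\leq\sum_{i\,:\,x\in B_i^\circ}h(s_i(x))$. Hence
\[h(-2)\leq h(1)\leq h(-1)\leq h(0)\leq h(\infty)\leq0.\]
Likewise $h(2)$ and $h(-\frac12)$ are at most $h(-2)$, and $h(\frac12)\leq h(2)+h(-\frac12)$. Thus $h$ vanishes at all eight of these points.

Now let $M=\sup_{x>0}h(x)$. Lemma~\ref{lem:relations} gives, in turn,
\begin{align*}
h(x)&=\tfrac14h(x-1)\leq\tfrac14M &&\text{for }x>1,\\
h(x)&=2h(1/x)=\tfrac18h(1/x-2)\leq\tfrac18M &&\text{for }0<x<\tfrac12,\\
h(x)&=\tfrac34h(1/x-1)+\tfrac12h(1-x)\leq\tfrac34M+\tfrac1{16}M &&\text{for }\tfrac12<x<1.
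\end{align*}
So $M\leq\frac{13}{16}M$, and $M=0$. Rows 1 and 4 of \eqref{eq:local} then rule out atoms in $(-\infty,-1)$ and $(-1,0)$.

Finally, let $c=\mu(0,\infty)$. By Lemma~\ref{lem:relations}(a), $\mu(-\infty,-1)=c/2$ and $\mu(1,\infty)=c/4$. So $\mu(0,1)=3c/4$, and row 4 gives $\mu(-1,0)=c/2$. The total mass is $2c$, so $c=1/2$.
\end{proof}

\section{The interrobang function}\label{sec:interro}

For $x\in(0,1]$, let $\gamma(x)=1/x-\lfloor1/x\rfloor$ be the Gauss map. The classical facts about continued fractions that we use can be found in \cite{Khinchin}.

\begin{definition}[{\cite[Definition~7.4]{DL}}]
The \dfn{interrobang function} is defined on $[0,1]\cap\Q$ by $\interro(0)=0$ and
\begin{equation}\label{eq:interro}
\interro(x)=\begin{cases}
4^{-\lfloor1/x\rfloor}\bigl(1-2\interro(\gamma(x))\bigr) & \text{if }0<x\leq\frac12,\\[3pt]
\frac38-\frac34\interro(1/x-1)-\frac12\interro(1-x) & \text{if }\frac12<x\leq1.
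\end{cases}
\end{equation}
The recursion terminates because each step lowers the sum of the numerator and the denominator.
\end{definition}

For a finite word $\ba$ of positive integers, define the \dfn{cylinder} $I(\ba)$ by $I(\varnothing)=(0,1)$ and $I(b,\ba)=1/(b+I(\ba))$. It is the open interval whose irrational points have continued fractions beginning with $\ba$. The cylinders containing a given irrational number shrink to that number.

\begin{theorem}[{cf.\ \cite[Theorem~7.13]{DL}}]\label{thm:interro}
The function $J(x)=\mu(0,x)$ is the unique continuous extension of $\interro$ to $[0,1]$. It is strictly increasing and satisfies \eqref{eq:interro} for all real $x\in(0,1]$.
\end{theorem}

\begin{proof}
We have $J(0)=0$, and $J$ is continuous by Lemma~\ref{lem:atoms}. Let $0<x\leq\frac12$ and $n=\lfloor1/x\rfloor$. Parts (b) and (a) of Lemma~\ref{lem:relations}, together with $\mu(0,\infty)=\frac12$, give
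\[J(x)=2\mu(1/x,\infty)=2\cdot4^{-n}\mu(\gamma(x),\infty)=4^{-n}\bigl(1-2J(\gamma(x))\bigr).\]
For $\frac12<x\leq1$, part (c) with $A=(x,1)$ gives
\[\tfrac38-J(x)=\tfrac34J(1/x-1)+\tfrac12J(1-x).\]
So $J$ satisfies \eqref{eq:interro}, and it therefore agrees with $\interro$ on the dense set $[0,1]\cap\Q$.

By row 4 of \eqref{eq:local} and part (a), $\mu(I(b,\ba))\geq\mu(b+I(\ba))=4^{-b}\mu(I(\ba))$. Hence every cylinder has positive mass. Every nonempty open subinterval of $(0,1)$ contains a cylinder, so $J$ is strictly increasing.
\end{proof}

We now write $\interro$ for this extension as well.

\begin{proposition}[{\cite[Proposition~7.15 and Theorem~7.21]{DL}}]\label{prop:arithmetic}
The function $\interro$ takes dyadic rational values at rational points and rational values at quadratic irrational points. These values are explicitly computable.
\end{proposition}

\begin{proof}
At a rational point, \eqref{eq:interro} is a terminating recursion with dyadic coefficients.

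Let $x\in(0,1)$ be a quadratic irrational. By Lagrange's theorem, its continued fraction is eventually periodic, so the orbit $O=\{x,\gamma(x),\gamma^2(x),\ldots\}$ is finite. For $y\in O$ with $y<\frac12$, keep the first equation of \eqref{eq:interro}, in which the coefficient of $\interro(\gamma(y))$ has absolute value at most $\frac18$. For $y\in O$ with $y>\frac12$, we have $\gamma(y)=1/y-1$ and $1/(1-y)=1+1/\gamma(y)$, so $\gamma(1-y)=\gamma^2(y)$. Applying \eqref{eq:interro} to $y$ and then to $1-y$ gives
\[\interro(y)=\tfrac38-\tfrac12\cdot4^{-n}-\tfrac34\interro(\gamma(y))+4^{-n}\interro(\gamma^2(y)),\qquad n=\lfloor1/(1-y)\rfloor\geq2.\]
Thus the vector $v=(\interro(y))_{y\in O}$ satisfies an explicit rational system $v=r+Pv$, where the absolute values in each row of $P$ sum to at most $\frac34+\frac1{16}<1$. So $\mathrm{Id}-P$ is invertible, and $v=(\mathrm{Id}-P)^{-1}r$ is rational.
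\end{proof}

For example, $x=(\sqrt5-1)/2$ is fixed by $\gamma$. The system is then the single equation $v=\frac{11}{32}-\frac{11}{16}v$, so $\interro(x)=\frac{11}{54}$.

\section{The limiting distribution for \texorpdfstring{$PGL_2(\Z)$}{PGL2(Z)}}\label{sec:main}

\begin{theorem}[{\cite[Theorem~8.1]{DL}}]\label{thm:main}
For the reduced random walk on $PGL_2(\Z)$ with the generators \eqref{eq:generators}, the positions $z_m$ almost surely converge to a real number $\zeta$. The distribution function $F_\zeta(x)=\Pr[\zeta\leq x]$ is
\[F_\zeta(x)=\begin{cases}
\interro(-1/x) & \text{if }x\leq-2,\\[2pt]
\frac14-\frac12\interro(-x-1) & \text{if }-2\leq x\leq-1,\\[2pt]
\frac14+\frac12\interro(-1-1/x)+\frac12\interro(x+1) & \text{if }-1\leq x\leq-\frac12,\\[2pt]
\frac12-\frac12\interro(-x) & \text{if }-\frac12\leq x\leq0,\\[2pt]
\frac12+\interro(x) & \text{if }0\leq x\leq1,\\[2pt]
\frac78+\frac14\interro(x-1) & \text{if }1\leq x\leq2,\\[2pt]
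1-\frac12\interro(1/x) & \text{if }x\geq2.
\end{cases}\]
It is continuous and strictly increasing. It takes explicitly computable dyadic rational values at rational numbers, and explicitly computable rational values at quadratic irrationals.
\end{theorem}

\begin{proof}
The limit exists by Theorem~\ref{thm:convergence}, and it is almost surely real by Lemma~\ref{lem:atoms}. That lemma also gives the following expressions for $F_\zeta(x)$.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{range of }x & F_\zeta(x) & A & \text{Lemma~\ref{lem:relations}}\\ \hline
x\leq-2 & \mu(-1/A) & (0,-1/x) & \text{(b)}\\
-2\leq x\leq-1 & \frac14-\mu(-1-A) & (0,-x-1) & \text{(a)}\\
-1\leq x\leq-\frac12 & \frac14+\mu(-A) & (-x,1) & \text{(c)}\\
-\frac12\leq x\leq0 & \frac12-\mu(-A) & (0,-x) & \text{(b)}\\
0\leq x\leq1 & \frac12+\mu(A) & (0,x) & \text{not needed}\\
1\leq x\leq2 & \frac78+\mu(1+A) & (0,x-1) & \text{(a)}\\
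x\geq2 & 1-\mu(1/A) & (0,1/x) & \text{(b)}
\end{array}\]
In each row, one application of the indicated part of Lemma~\ref{lem:relations}, followed by $\mu(0,t)=\interro(t)$, gives the stated formula. By Theorem~\ref{thm:interro}, each of the seven expressions is continuous and strictly increasing on its closed range. The arguments of $\interro$ are rational when $x$ is rational, and they are quadratic irrationals when $x$ is one. Proposition~\ref{prop:arithmetic} now gives the last assertion.
\end{proof}

\section{Singularity of the interrobang function}\label{sec:singular}

We close by proving \cite[Conjecture~7.14]{DL}. As in Salem's proof for the question-mark function \cite{Salem}, we compare the masses of cylinders with their lengths.

\begin{theorem}\label{thm:singular}
If $\interro$ has a finite derivative at an irrational point $x$, then $\interro'(x)=0$. Consequently, $\interro'=0$ almost everywhere.
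\end{theorem}

\begin{proof}
Let $p(\ba)=\mu(I(\ba))$. Since $1-I(1,b,\ba)=I(b+1,\ba)$, Lemma~\ref{lem:relations} gives
\begin{align*}
p(b,\ba)&=2\cdot4^{-b}p(\ba) &&(b\geq2),\\
p(1,b,\ba)&=\tfrac34p(b,\ba)+\tfrac12p(b+1,\ba) &&(b\geq1).
\end{align*}
We claim that $4^cp(\ba,c)$ is independent of $c\geq2$. For $\ba=\varnothing$ and $\ba=(1)$, this follows directly from the two equations. For any other $\ba$, they express $p(\ba,c)$ as a linear combination of terms $p(\ba',c)$ with $\ba'$ shorter than $\ba$ and with coefficients independent of $c$. The claim follows by induction. In particular, $p(\ba,2)=4p(\ba,3)$.

Let $q\geq q'\geq0$ be the denominators of the last two convergents of $\ba$. The lengths of the cylinders are
\[|I(\ba)|=\frac1{q(q+q')},\qquad|I(\ba,c)|=\frac1{(cq+q')((c+1)q+q')}.\]
Hence $4|I(\ba,3)|-|I(\ba,2)|\geq2|I(\ba,3)|\geq|I(\ba)|/10$.

Now let $\ba$ run through the prefixes of the continued fraction of $x$. The interval $I(\ba)$ contains both $x$ and $I(\ba,c)$, so differentiability gives $p(\ba,c)=\interro'(x)|I(\ba,c)|+o(|I(\ba)|)$ for $c=2,3$. Therefore
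\[0=4p(\ba,3)-p(\ba,2)=\interro'(x)\bigl(4|I(\ba,3)|-|I(\ba,2)|\bigr)+o(|I(\ba)|),\]
which forces $\interro'(x)=0$. The last assertion follows from Lebesgue's theorem that a monotone function has a finite derivative almost everywhere.
\end{proof}

\end{document}
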